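\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{de}[teo]{Definition}
\newtheorem{exa}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}

\title[Self-Orthogonality at the Trace Roots]{A Short Proof of
Self-Orthogonality for Evaluation Codes at the Trace Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo, Hernando and Ruano constructed $q$-ary stabilizer codes of length
$q^{2n-1}$ from subfield-subcodes of evaluation codes at the trace roots. We
give a short proof of their main theorem, under a weaker hypothesis. The trace
roots form a vector space over $\F_q$, and Hermitian self-orthogonality follows
from a single degree count on that space. As a complement, we determine exactly
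which codes of the family are self-orthogonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power. An $[[N,k,d]]_q$ stabilizer code is a
$q^k$-dimensional subspace of $\mathbb{C}^{q^N}$, cut out by commuting error
operators, for which $d$ is the least weight of an undetectable error. These
codes protect quantum information against noise, and many of the best known ones
come from classical codes. Write $C^{\perp_h}$ for the dual of a linear code
$C\subseteq\F_{q^2}^N$ with respect to the Hermitian product
$\mathbf{u}\cdot_h\mathbf{v}=\sum_j u_jv_j^q$. The passage from classical to
quantum codes is the following standard result.

\begin{teo}\label{herm}\cite{KKKS}
If a linear $[N,k,d]$ code $C$ over $\F_{q^2}$ contains $C^{\perp_h}$, then an
$[[N,2k-N,\geq d]]_q$ stabilizer code exists.
\end{teo}

In \cite{GHR}, Galindo, Hernando and Ruano evaluate monomials at the roots of
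the trace from $\F_{q^{2n}}$ to $\F_q$ and take subfield-subcodes over
$\F_{q^2}$. Their main result, \cite[Theorem 14]{GHR}, says that these subcodes
are Hermitian self-orthogonal when the exponents run over consecutive cyclotomic
cosets whose representatives are smaller than
\[
B_0=q^n-\mu q^{n-1}-\cdots-\mu q-1,\qquad\text{where }
\mu=\left\lfloor\frac{q-1}{2}\right\rfloor,
\]
and it bounds the parameters of the resulting stabilizer codes. The construction
gave several record codes. It has since been carried over to trace-depending
polynomials \cite{GHMR} and to the projective line \cite{GRS}.

The proof in \cite{GHR} computes power sums of the roots with Newton's
identities. It then reduces the monomials $X^{a+bq^m}$ modulo the trace
polynomial and follows the carries in the exponents, with cases according to $m$
and the parity of $q$. A further case distinction handles the products of
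explicit generators of the subfield-subcodes. The later paper \cite{GHMR} follows
the same route.

Our proof needs no recurrence, no polynomial reduction, no explicit basis of the
subcodes and no cases. The map $x\mapsto x^{aq^l}$ is a product of $\F_q$-linear
maps, their number being the sum of the $q$-adic digits of $a$ whatever $l$ is,
and a product of few linear maps sums to zero over a vector space. This gives the
theorem with $B_0$ replaced by
\[
B=q^n-\mu q^{n-1}-1\;\geq\;B_0.
\]

The tools are classical. The vanishing in Lemma \ref{sum} is the familiar step in
the proof of the Chevalley--Warning theorem, and it underlies the duality of
generalized Reed--Muller codes \cite{DGM}. Its use for power sums with small digit
sum goes back to Carlitz, see \cite{Tha}. Lemma \ref{descent} is Galois descent,
see \cite{Del,Sti}. The closest argument we know in quantum coding is that of
\cite{KKKS}, where quantum BCH codes are shortened by finding a generalized
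Reed--Muller code inside the puncture code of Rains \cite{Rai}; see also
\cite{SK}. What we contribute is the observation that this kind of degree count
proves the theorem of \cite{GHR}, together with the exact range of
self-orthogonality.

The degree count is carried out in Section \ref{s:roots}, and Section
\ref{s:sub} bounds the parameters of the subfield-subcodes. In Section
\ref{s:stab} we deduce the main result, Theorem \ref{main}, and afterwards find
the optimal bound, Theorem \ref{sharp}. Section \ref{s:ex} contains examples.
Apart from Theorem \ref{herm}, only textbook facts on finite fields are assumed.

\section{Power Sums at the Trace Roots}\label{s:roots}

Fix a positive integer $n$ and set $F=\F_{q^{2n}}$. The polynomial
\[
\tr(X)=X+X^q+\cdots+X^{q^{2n-1}}
\]
defines a surjective $\F_q$-linear map $F\to\F_q$. Its kernel
$Z=\{\alpha_1,\ldots,\alpha_N\}$ is therefore an $\F_q$-vector space of dimension
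$2n-1$, and $N=q^{2n-1}$. For an integer $k\geq0$, let $w(k)$ be the sum of its
$q$-adic digits and, with the convention $0^0=1$, put
\[
\ev(X^k)=(\alpha_1^k,\ldots,\alpha_N^k),\qquad S(k)=\sum_{j=1}^N\alpha_j^k .
\]

\begin{de}
Given a set $\Delta$ of nonnegative integers, $E_\Delta\subseteq F^N$ denotes the
$F$-span of the vectors $\ev(X^a)$, $a\in\Delta$. Its {\it subfield-subcode} is
$E_\Delta^\sigma=E_\Delta\cap\F_{q^2}^N$.
\end{de}

\begin{lem}\label{sum}
If $f:Z\to F$ is a product of fewer than $(2n-1)(q-1)$ maps which are
$\F_q$-linear, then $\sum_{x\in Z}f(x)=0$. The empty product $f=1$ is allowed.
\end{lem}

\begin{proof}
In coordinates $y_1,\ldots,y_{2n-1}\in\F_q$ on $Z$, the map $f$ is a polynomial
over $F$ of degree less than $(2n-1)(q-1)$. So each of its monomials has a
variable $y_i$ with exponent $0\leq e<q-1$. Summing first over that variable
gives zero, because $\sum_{y\in\F_q}y^e=0$.
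\end{proof}

The next result is the key to self-orthogonality.

\begin{pro}\label{key}
If $0\leq a,b<B$, then $S(aq^l+bq^m)=0$ for all $l,m\geq0$.
\end{pro}

\begin{proof}
The $q$-adic expansions of $a$ and $b$ express $x\mapsto x^{aq^l+bq^m}$ as a
product of $w(a)+w(b)$ linear maps of the form $x\mapsto x^{q^i}$. We bound this
number.

The integer $c=q^n-1-a$ satisfies $\mu q^{n-1}<c\leq w(c)\,q^{n-1}$, the first
inequality because $a<B$ and the second because $c<q^n$. Hence
$w(c)\geq\mu+1\geq q/2$. The $n$ digits of $a$ and $c$ add up to $q-1$ in each
position, so $w(a)\leq n(q-1)-q/2$. The same holds for $b$. Thus
\[
w(a)+w(b)\leq 2n(q-1)-q<(2n-1)(q-1),
\]
and Lemma \ref{sum} applies.
\end{proof}

\section{Subfield-subcodes and their parameters}\label{s:sub}

We use the cyclotomic cosets of \cite{GHR}. These are $\{0\}$ and the orbits of
multiplication by $q^2$ on $\{1,\ldots,q^{2n}-1\}$, taken modulo $q^{2n}-1$. Let
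$0=a_0<a_1<\cdots<a_z=q^{2n}-1$ be their least elements, let $\mathfrak{I}_a$ be
the coset of $a$, and let $i_a$ be its cardinality. For $0\leq t\leq z$, set
\[
\Delta(t)=\mathfrak{I}_{a_0}\cup\cdots\cup\mathfrak{I}_{a_t},\qquad
E_t=E_{\Delta(t)},\qquad E_t^\sigma=E_{\Delta(t)}^\sigma .
\]
Positive exponents which are congruent modulo $q^{2n}-1$ define the same function
on $F$. Consequently,
\begin{equation}\label{gen}
E_t\ \text{ is spanned by the vectors }\ \ev(X^{aq^{2l}}),\quad
0\leq a\leq a_t,\quad l\geq0 .
\end{equation}

\begin{lem}\label{descent}
The code $E_t^\sigma$ spans $E_t$ over $F$.
\end{lem}

\begin{proof}
Let $T(x)=x+x^{q^2}+\cdots+x^{q^{2n-2}}$ be the trace from $F$ to $\F_{q^2}$,
applied to vectors coordinatewise. By \eqref{gen}, $E_t$ is stable under raising
all coordinates to the power $q^2$, so $T(E_t)\subseteq E_t^\sigma$. If
$\{\beta_i\}$ and $\{\gamma_i\}$ are trace-dual bases of $F$ over $\F_{q^2}$,
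every $\mathbf{u}\in E_t$ equals $\sum_i\gamma_i\,T(\beta_i\mathbf{u})$.
\end{proof}

We can now reprove the bounds of \cite[Theorem 12]{GHR}.

\begin{pro}\label{param}
For $t<z$,
\[
\dim E_t^\sigma\leq\sum_{l=0}^t i_{a_l}\qquad\text{and}\qquad
d\left((E_t^\sigma)^{\perp_h}\right)\geq a_{t+1}+1 .
\]
\end{pro}

\begin{proof}
The rank of a matrix does not change under field extension, so
$\dim_{\F_{q^2}}E_t^\sigma\leq\dim_FE_t\leq|\Delta(t)|$. This is the first bound.

Let $\mathbf{v}\in(E_t^\sigma)^{\perp_h}$. By Lemma \ref{descent},
$\sum_ju_jv_j^q=0$ for every $\mathbf{u}\in E_t$. Each integer $0\leq a<a_{t+1}$
belongs to $\Delta(t)$, and therefore
\[
\sum_{j=1}^N\alpha_j^a\,v_j^q=0\qquad\text{for }0\leq a<a_{t+1}.
\]
If $\mathbf{v}$ had weight $r$ with $1\leq r\leq a_{t+1}$, the first $r$ equations
would give a nonzero solution of a nonsingular $r\times r$ Vandermonde system,
which is impossible.
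\end{proof}

\section{Stabilizer codes from the subfield-subcodes}\label{s:stab}

We are ready for the main result. Since $B_0\leq B$, it contains
\cite[Theorem 14]{GHR}.

\begin{teo}\label{main}
Let $q$ be a prime power, $n\geq1$ and $N=q^{2n-1}$. Assume that
\[
a_t<B=q^n-\left\lfloor\frac{q-1}{2}\right\rfloor q^{n-1}-1 .
\]
Then $E_t^\sigma\subseteq(E_t^\sigma)^{\perp_h}$, and there is a stabilizer code
with parameters
\begin{equation}\label{code}
\left[\left[N,\ \geq N-2\sum_{l=0}^t i_{a_l},\ \geq a_{t+1}+1\right]\right]_q .
\end{equation}
\end{teo}

\begin{proof}
Let $\mathbf{u},\mathbf{v}\in E_t^\sigma$. By \eqref{gen}, the product
$\sum_ju_jv_j^q$ is an $F$-linear combination of power sums
\begin{equation}\label{sums}
S(aq^{2l}+bq^{2m+1}),\qquad 0\leq a,b\leq a_t,\quad l,m\geq0 .
\end{equation}
They all vanish by Proposition \ref{key}, which proves the inclusion. Now apply
Theorem \ref{herm} to $C=(E_t^\sigma)^{\perp_h}$, whose dimension is
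$N-\dim E_t^\sigma$. Since $t<z$, Proposition \ref{param} gives \eqref{code}.
\end{proof}

\begin{rem}
For $n=1$, the bound $B_0$ is to be read as $q-\mu-1=B$, in agreement with
\cite[Formula (2)]{GHR}. Reading it as $q-1$ would allow a self-orthogonal code
of length $q$ and dimension $q-1$, which cannot exist for $q>2$.
\end{rem}

\begin{rem}
Proposition \ref{key} with $(l,m)=(0,n)$ also gives the self-orthogonality behind
the MDS codes of \cite[Theorem 8]{GHR}. Moreover, the proof of Lemma \ref{sum}
works with $F$ in place of $Z$. By subtraction, Proposition \ref{key} holds for
sums over $F\setminus Z$, and so Theorem \ref{main} holds, with length
$q^{2n}-N$, for the complementary codes of \cite{GHR}.
\end{rem}

The proof of the main theorem is complete, and the rest of this section is a
complement to it. We have not used that the two powers of $q$ in \eqref{sums} have
exponents of different parity. Doing so yields the optimal bound. A similar
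dependence on the parity of $n$ is known for primitive BCH codes \cite{AKS}.

\begin{teo}\label{sharp}
Set $B^*=B$ if $n$ is odd and $B^*=q^n-q+1$ if $n$ is even. Then
$E_t^\sigma\subseteq(E_t^\sigma)^{\perp_h}$ if and only if $a_t<B^*$. In that
case there is a stabilizer code with parameters \eqref{code}.
\end{teo}

\begin{proof}
By Lemma \ref{descent} and \eqref{gen}, the inclusion holds if and only if all
the sums \eqref{sums} vanish. The last assertion then follows as before.

Suppose that $a_t<B^*$. By Theorem \ref{main}, we may assume that $n$ is even.
Since $x^{q^{2n}}=x$ on $F$ and $S(kq)=S(k)^q$, each sum in \eqref{sums} is a
power of some $S(a+bq^e)$ with $a,b\leq a_t$ and $e$ odd, $0<e<2n$. Exchanging
$a$ and $b$ replaces $e$ with $2n-e$, so we may take $e\leq n-1$. Then
\[
k=a+bq^e\leq(q^n-q)(1+q^{n-1})=q^{2n-1}-q<q^{2n-1}-1 .
\]
Hence $w(k)<(2n-1)(q-1)$, and $S(k)=0$ by Lemma \ref{sum}.

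For the converse we compute some nonzero power sums. Let $0\leq g\leq q-1$ and
\[
c_g=gq^{n-1}+(q-1-g)q^{2n-1},\qquad k_g=q^{2n}-1-c_g .
\]
The indicator function of $Z$ is $1-\tr(x)^{q-1}$, so
$S(k_g)=\sum_{x\in F}x^{k_g}(1-\tr(x)^{q-1})$. Every exponent $r$ in the expansion
of the summand satisfies $0<r<2(q^{2n}-1)$. For such $r$, the sum
$\sum_{x\in F}x^r$ is $-1$ if $r=q^{2n}-1$, and $0$ otherwise. Thus $S(k_g)$ is
the coefficient of $X^{c_g}$ in $\tr(X)^{q-1}$. By the multinomial theorem and
the uniqueness of $q$-adic expansions,
\[
S(k_g)=\binom{q-1}{g}=(-1)^g\neq0 ,
\]
where we use that $(1+Y)^{q-1}=(1+Y^q)/(1+Y)$ over $F$. Now suppose that
$a_t\geq B^*$.
\begin{itemize}
\item If $n$ is odd, take $a=B$ and $b=q^n-(q-1-\mu)q^{n-1}-1$. Then
$0\leq b\leq a\leq a_t$ and $a+bq^n=k_\mu$.
\item If $n$ is even, take $a=q^n-q^{n-1}-1$ and $b=q^n-q+1$. Then
$0\leq a\leq b\leq a_t$ and $a+bq^{n-1}=k_0$.
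\end{itemize}
In both cases one of the sums \eqref{sums} is nonzero.
\end{proof}

\section{Examples}\label{s:ex}

We first recover a code of \cite{GHR}, and then compare the three bounds.

\begin{exa}
Let $q=2$ and $n=4$, so that $N=128$ and $B=15$. The first representatives are
$0,1,2,3,5,6,7,9$, and the nonzero ones among them have cosets of size $4$. Take
$t=6$. The exponents in $\Delta(6)$ have at most three binary ones, so the degree
count in Proposition \ref{key} reads $3+3<7$. We have $|\Delta(6)|=25$, and the
vectors $\ev(X^a)$ with $a\in\mathfrak{I}_1\cup\mathfrak{I}_2$ add up to zero
because the trace vanishes on $Z$. Hence $\dim E_6^\sigma\leq24$, and we obtain
the $[[128,\geq80,\geq10]]_2$ code of \cite[Example 3]{GHR}.
\end{exa}

\begin{exa}
For $n=2$ and $0<a<q^2$, the coset of $a$ is $\{a,aq^2\}$. For $q=n=3$, the
nonzero representatives up to $17$ are the integers from $1$ to $17$ other than
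$9$, and their cosets have size $3$. Table \ref{tab} shows the parameters
\eqref{code} for the largest index $t$ allowed by Theorem \ref{sharp}.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c||c|c|c||c||}
\hline\hline
$q$ & $n$ & $B_0$ & $B$ & $B^*$ & Code with $a_t=B^*-1$\\
\hline\hline
3 & 3 & 14 & 17 & 17 & $[[243,\geq151,\geq18]]_3$\\
4 & 2 & 11 & 11 & 13 & $[[64,\geq14,\geq14]]_4$\\
5 & 2 & 14 & 14 & 21 & $[[125,\geq43,\geq22]]_5$\\
7 & 2 & 27 & 27 & 43 & $[[343,\geq173,\geq44]]_7$\\
\hline\hline
\end{tabular}
\caption{Bounds for self-orthogonality and the resulting codes}\label{tab}
\end{table}

The tables of \cite{GHR} include distances $16$ and $17$ at length $243$,
distances $13$ and $14$ at length $64$, and distance $16$ at length $125$. As
designed distances, these require $a_t\geq B_0$, so they lie outside the
hypothesis of \cite[Theorem 14]{GHR}. Theorem \ref{sharp} proves
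self-orthogonality in all these cases.
\end{exa}

\end{document}
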